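\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Uniquely colourable perfect graphs without clique-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is uniquely colourable if its vertex set has exactly one partition into $\chi(G)$ independent sets. Two maximum cliques of $G$ form a clique-pair if each has exactly one vertex outside the other. The Clique-Pair Conjecture of Fonlupt and Seb\H{o} (1990) asserts that every uniquely colourable perfect graph, other than a complete graph, has a clique-pair. This paper disproves the conjecture. For all integers $d\ge 2$ and $r\ge 2d(d+1)$, we construct a non-complete uniquely colourable perfect graph with clique number $r$ in which any two maximum cliques share at most $r-d$ vertices. In particular, the conjecture fails for every clique number $r\ge 12$. It follows that Tucker's conjecture on sequential colouring of perfect graphs is false, and that there are perfect graphs $G$ of arbitrarily large chromatic number whose indicated chromatic number is at least $\frac{13}{12}\chi(G)$.
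\end{abstract}

\section{Introduction}

Assume $G$ is a finite simple graph, with chromatic number $\chi(G)$ and clique number $\omega(G)$. We say $G$ is \emph{perfect} if $\chi(H)=\omega(H)$ for every induced subgraph $H$ of $G$, and $G$ is \emph{uniquely colourable} if $V(G)$ has exactly one partition into $\chi(G)$ independent sets.

Uniquely colourable perfect graphs arise in the study of minimal imperfect graphs: by a result of Padberg \cite{Padberg}, deleting any vertex from a minimal imperfect graph leaves such a graph. Fonlupt and Seb\H{o} \cite{FS} characterized them by linear algebra. A perfect graph $G$ is uniquely colourable if and only if the incidence vectors of its maximum cliques have rank $|V(G)|-\omega(G)+1$. This leaves the question whether uniqueness always has a local cause. The simplest local cause is the following.

\begin{definition}\label{def-pair}
Two maximum cliques $K,K'$ of a graph $G$ form a \emph{clique-pair} if $|K\cap K'|=\omega(G)-1$.
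\end{definition}

If $K,K'$ form a clique-pair, then the vertex of $K-K'$ and the vertex of $K'-K$ receive the same colour in every $\omega(G)$-colouring of $G$. The following statement is known as the Clique-Pair Conjecture.

\begin{conj}[Fonlupt and Seb\H{o} \cite{FS}]\label{conj-cpc}
Every uniquely colourable perfect graph that is not complete has a clique-pair.
\end{conj}

The conjecture is a weak form of an earlier one. In 1983, Tucker \cite{Tucker} conjectured that the colouring of a uniquely colourable perfect graph can always be found by three forcing rules, which are recalled in Section \ref{sec-cons}. He proved this for comparability graphs, chordal graphs and their complements. Conjecture \ref{conj-cpc} was studied further by Bacs\'o \cite{Bacso97,Bacso07}, and clique-pairs in minimal imperfect graphs were studied by Seb\H{o} \cite{Sebo}. Bacs\'o also proposed the stronger Bold Conjecture, which says that some whole colour class is linked together by clique-pairs. Sakuma \cite{Sakuma} gave a counterexample to the Bold Conjecture. Conjecture \ref{conj-cpc} remained open, and it appears in the problem list \cite{AIM} as a question that the Strong Perfect Graph Theorem does not seem to answer.

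In this paper, we show that Conjecture \ref{conj-cpc} is false. It remains false if the two cliques are allowed to differ in any fixed number of vertices.

\begin{theorem}\label{thm-main}
Assume $d\ge 2$ and $r\ge 2d(d+1)$ are integers. There is a uniquely colourable perfect graph $G$, which is not complete, such that $\omega(G)=r$ and
\[
|K\cap K'|\le r-d
\]
for any two distinct maximum cliques $K,K'$ of $G$.
\end{theorem}

The construction is explicit. For $d=2$ and $r=12$, it gives a counterexample with $330$ vertices.

The graph is built in two steps. In Section \ref{sec-chain} we construct a uniquely colourable perfect graph called a chain, whose vertices are divided into inner vertices and terminals. A chain has many clique-pairs. However, whenever two of its maximum cliques are close to each other, they use different inner vertices of some colour. In Section \ref{sec-link} we link $d+1$ chains, so that an inner vertex of one chain selects a $d$-clique of terminals in another chain. A change of this inner vertex then forces a change of $d$ further vertices. Section \ref{sec-perfect} proves that the resulting graph is perfect. The only external result used is the Strong Perfect Graph Theorem.

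Theorem \ref{thm-main} has two consequences, proved in Section \ref{sec-cons}. The first is that Tucker's conjecture fails. The second concerns the indicated chromatic number $\chi_i(G)$, which is defined by a colouring game. Grzesik \cite{Grzesik} showed that if $\chi_i=\chi$ on a class of perfect graphs, then Conjecture \ref{conj-cpc} holds for that class. We obtain perfect graphs $G$ with $\chi(G)$ arbitrarily large and $\chi_i(G)\ge\frac{13}{12}\chi(G)$.

We do not know the least clique number of a counterexample to Conjecture \ref{conj-cpc}. For large $r$, Theorem \ref{thm-main} allows $d=\lfloor\sqrt{r/2}\rfloor-1$, and we do not know whether $d$ can be linear in $r$.

\section{Notation and some basic properties}

We write $[n]=\{1,2,\ldots,n\}$. All colourings are proper. Cliques are regarded as vertex sets, and a \emph{$k$-clique} is a clique with $k$ vertices. The open and closed neighbourhoods of a vertex $v$ are $N(v)$ and $N[v]$, with a subscript when they are taken in a subgraph. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is present.

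\begin{lem}\label{lem-force}
Assume $G$ is $k$-colourable, and its vertices can be ordered so that the first $k$ vertices form a clique, and each later vertex lies in a $k$-clique whose other vertices precede it. Then $\chi(G)=k$, $G$ is uniquely colourable, and every vertex of $G$ lies in a $k$-clique.
\end{lem}
\begin{proof}
In a $k$-colouring, the colour of each later vertex is determined by the colours of the vertices before it.
\end{proof}

\begin{definition}
An \emph{obstruction} in a graph $G$ is an induced subgraph $Z$ such that $Z$ or its complement $\overline{Z}$ is an odd cycle of length at least $5$.
\end{definition}

\begin{theorem}[Strong Perfect Graph Theorem \cite{CRST}]\label{thm-spgt}
A graph is perfect if and only if it has no obstruction.
\end{theorem}

The facts in the next lemma are standard. Part (3) says that an obstruction has no skew partition in the sense of Chv\'atal \cite{Chvatal}.

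\begin{lem}\label{lem-obs}
Assume $Z$ is an obstruction.
\begin{enumerate}
\item[(1)] Both $Z$ and $\overline{Z}$ are $2$-connected and non-bipartite.
\item[(2)] There are no distinct vertices $v,w$ of $Z$ with $N_Z(v)\subseteq N_Z[w]$.
\item[(3)] $V(Z)$ has no partition into four non-empty sets $A_1,A_2,B_1,B_2$ such that $A_1$ is anticomplete to $A_2$ and $B_1$ is complete to $B_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Each statement is invariant under complementation (in (2), the roles of $v$ and $w$ are exchanged). So we may assume that $Z$ is a cycle of odd length $n\ge5$. The pairs of vertices at distance $2$ in $Z$ form a Hamiltonian cycle of $\overline{Z}$, which gives (1). A pair $v,w$ as in (2) would give a cycle of length $3$ or $4$ in $Z$. For a partition as in (3), the set $B_1\cup B_2$ consists of two or three consecutive vertices of $Z$. Hence $A_1\cup A_2$ induces a path, a contradiction.
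\end{proof}

\section{Units and chains}\label{sec-chain}

From now on, $d\ge2$ is a fixed integer and $k=2d$.

\begin{definition}\label{def-unit}
A \emph{unit} is a graph with vertex set $P\cup U\cup Q\cup T$, where
\begin{align*}
P&=\{p_1,\ldots,p_k\}, & U&=\{u_d,\ldots,u_{k-1}\},\\
Q&=\{x\}\cup\{q_{d+1},\ldots,q_k\}, & T&=\{t_{d+1},\ldots,t_k\}.
\end{align*}
The sets $P,Q,T$ are cliques and $U$ is independent. The remaining edges are the following, whenever the named vertices exist:
\begin{enumerate}
\item[(E1)] $u_ip_j$ for $j<i$;
\item[(E2)] $xp_j$ for $j\ge2$, and $xu_j$ for all $j$;
\item[(E3)] $q_ip_j$ for $2\le j<i$, and $q_iu_j$ for $j<i$;
\item[(E4)] $t_ip_j$ for $j\le i-2$, and $t_iu_j$ for $j<i$.
\end{enumerate}
The \emph{index} of $x$ is $1$, and the index of every other vertex is its subscript.
\end{definition}

A unit has $5d+1$ vertices, and adjacent vertices have different indices. Note that $p_1$ has no neighbour in $Q$, and is adjacent to all other vertices of the unit.

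\begin{example}
For $d=2$, the unit has $11$ vertices, and its $4$-cliques are
\begin{gather*}
\{p_1,p_2,p_3,p_4\},\quad \{x,p_2,p_3,p_4\},\quad \{x,p_2,p_3,q_4\},\quad \{x,p_2,q_3,q_4\},\\
\{x,p_2,u_3,q_4\},\quad \{x,u_2,q_3,q_4\},\quad \{p_1,p_2,u_3,t_4\},\quad \{p_1,u_2,t_3,t_4\}.
\end{gather*}
The last two cliques force the colours of $t_4$ and $t_3$, but neither of them belongs to a clique-pair.
\end{example}

\begin{definition}\label{def-chain}
The \emph{chain} $F$ is obtained from ten disjoint units, whose vertices and parts carry superscripts $h\in[10]$, by adding the following edges:
\begin{enumerate}
\item[(E5)] $p^h_ip^{h+1}_j$ for $h\in[9]$ and $i+j\le k$;
\item[(E6)] all edges between $T^h$ and $T^{h'}$, whenever $h$ and $h'$ have different parities.
\end{enumerate}
The sets $T^h$ are called \emph{cells}. Their vertices are \emph{terminals}, and all other vertices are \emph{inner vertices}. The two sets
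\[
T^1\cup T^3\cup T^5\cup T^7\cup T^9\quad\text{and}\quad T^2\cup T^4\cup T^6\cup T^8\cup T^{10}
\]
are the \emph{banks} of $F$. For $s\in[5]$, \emph{cell $s$} of the first bank is $T^{2s-1}$, and cell $s$ of the second bank is $T^{2s}$.
\end{definition}

Thus each bank consists of five pairwise anticomplete $d$-cliques, and the two banks are complete to each other.

For a vertex $v$ of index $i$ in unit $h$, let
\[
\phi(v)=\begin{cases} i, &\text{if $h$ is odd},\\ k+1-i, &\text{if $h$ is even}.\end{cases}
\]
This is a $k$-colouring of $F$. Indeed, the ends of an edge in (E5) would have the same colour only if $i+j=k+1$. Also, the first bank has colours $d+1,\ldots,k$ and the second has colours $1,\ldots,d$. Every $k$-clique of $F$ therefore has exactly one vertex of each colour.

For $h\in[10]$ and $d+1\le i\le k$, let
\[
L^h_i=\{p^h_1,\ldots,p^h_{i-2}\}\cup\{u^h_{i-1}\}\cup\{t^h_i,\ldots,t^h_k\}.
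\]
By (E1) and (E4), $L^h_i$ is a $k$-clique. It has $i-1\ge d$ inner vertices, and one of them is $p^h_1$.

\begin{lem}\label{lem-chain-unique}
The chain $F$ is uniquely colourable with $\chi(F)=k$, and every vertex of $F$ lies in a $k$-clique.
\end{lem}
\begin{proof}
We give an order as in Lemma \ref{lem-force}. Start with $P^1$. For $h=1,\ldots,9$ in turn, list $p^{h+1}_1,\ldots,p^{h+1}_k$, using for $p^{h+1}_j$ the $k$-clique
\[
\{p^h_1,\ldots,p^h_{k-j}\}\cup\{p^{h+1}_1,\ldots,p^{h+1}_j\}.
\]
Then list the remaining vertices of each unit $h$ as follows (superscripts are omitted).
\begin{enumerate}
\item List $x$, using the clique $\{x,p_2,\ldots,p_k\}$.
\item For $i=k,k-1,\ldots,d+1$, list $q_i$, using $\{x\}\cup\{p_2,\ldots,p_{i-1}\}\cup\{q_i,\ldots,q_k\}$.
\item For $i=d,\ldots,k-1$, list $u_i$, using $\{x\}\cup\{p_2,\ldots,p_{i-1}\}\cup\{u_i\}\cup\{q_{i+1},\ldots,q_k\}$.
\item For $i=k,k-1,\ldots,d+1$, list $t_i$, using $L^h_i$. \qedhere
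\end{enumerate}
\end{proof}

\begin{lem}\label{lem-types}
Assume $K$ is a $k$-clique of $F$. Then one of the following holds:
\begin{enumerate}
\item[(1)] $K$ is the union of two cells, one from each bank;
\item[(2)] $K=L^h_i$ for some $h$ and $i$;
\item[(3)] $K$ consists of inner vertices.
\end{enumerate}
\end{lem}
\begin{proof}
If $K$ consists of terminals, then it meets at most one cell of each bank, and (1) holds. Assume $K$ contains both a terminal and an inner vertex. Every edge between a terminal and an inner vertex joins $T^h$ to $P^h\cup U^h$ for some $h$. Hence $K\subseteq P^h\cup U^h\cup T^h$ for a single $h$, and $K$ has one vertex of each index.

Let $i$ be the least index of a terminal in $K$. All inner neighbours of $t^h_i$ have index less than $i$, so $t^h_i,\ldots,t^h_k\in K$. The only neighbour of $t^h_i$ of index $i-1$ that can lie in $K$ is $u^h_{i-1}$. As $U^h$ is independent, the remaining vertices of $K$ are $p^h_1,\ldots,p^h_{i-2}$. So $K=L^h_i$.
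\end{proof}

\begin{definition}\label{def-label}
The \emph{label} $\lambda(v)\in[5]$ of an inner vertex $v$ is defined as follows. If $v\in P^h$, then $\lambda(v)$ is the element of $\{1,2,3\}$ congruent to $h$ modulo $3$. If $v\in U^h$, then $\lambda(v)=4$. If $v\in Q^h$, then $\lambda(v)=5$.
\end{definition}

\begin{lem}\label{lem-separate}
Assume $K,K'$ are distinct $k$-cliques of $F$ with $|K-K'|<d$. Then there are inner vertices $v\in K$ and $v'\in K'$ such that $\phi(v)=\phi(v')$ and $\lambda(v)\ne\lambda(v')$.
\end{lem}
\begin{proof}
Note that $|K'-K|=|K-K'|<d$ and $K\cap K'\ne\emptyset$. Two distinct cliques of type (1) in Lemma \ref{lem-types} differ in a whole cell, and a clique of type (2) or (3) has at least $d$ inner vertices. Hence neither $K$ nor $K'$ is of type (1).

First we find distinct inner vertices $v\in K$ and $v'\in K'$ of the same colour. If both cliques are of type (3), such vertices exist because $K\ne K'$.

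Assume both cliques are of type (2). As they intersect, they lie in the same unit, say $K=L^h_i$ and $K'=L^h_j$ with $i<j$. Then take $v=u^h_{i-1}$ and $v'=p^h_{i-1}$.

By symmetry, it remains to consider the case that $K=L^h_i$ and $K'$ is of type (3). If the required vertices do not exist, then $K'$ contains all inner vertices of $K$. In particular, it contains $p^h_1$ and $u^h_{i-1}$. The inner neighbours of $u^h_{i-1}$ lie in $\{p^h_1,\ldots,p^h_{i-2}\}\cup Q^h$, and $p^h_1$ has no neighbour in $Q^h$. So $|K'|\le i-1<k$, a contradiction.

Now we show that $\lambda(v)\ne\lambda(v')$. Assume to the contrary that the labels are equal. Within one unit, an inner vertex is determined by its colour and its label. So $v$ and $v'$ lie in different units $h$ and $h'$. If the common label is $4$ or $5$, then $N[v]$ lies in unit $h$ and $N[v']$ lies in unit $h'$. Otherwise $|h-h'|\ge3$, while $N[v]$ lies in units $h-1,h,h+1$ and $N[v']$ lies in units $h'-1,h',h'+1$. In either case $N[v]\cap N[v']=\emptyset$, contrary to $K\cap K'\ne\emptyset$.
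\end{proof}

The last lemma of this section shows that $F$ is perfect. We need it in a slightly stronger form.

\begin{lem}\label{lem-chain-perfect}
Assume $W$ is a bank of $F$, and $F^+$ is obtained from $F$ by adding an independent set $I$ (possibly empty) of new vertices, each with neighbourhood $W$. Then $F^+$ has no obstruction.
\end{lem}
\begin{proof}
Let
\[
X=\bigcup_{h\text{ odd}}(P^h\cup U^h)\ \cup\bigcup_{h\text{ even}}(Q^h\cup T^h),\qquad Y=V(F)-X.
\]
One of $X,Y$ contains $W$. Add the vertices of $I$ to the other. By (E1)--(E6), every edge of $F^+$ with both ends in $X$ or both ends in $Y$ lies inside one of the sets $T^h$, $Q^h$, $P^h\cup U^h$.

Assume $Z$ is an obstruction in $F^+$. We show that $Z$ has no edge inside any of these sets. Then $Z$ is bipartite, contrary to Lemma \ref{lem-obs}(1). Fix $h$, and omit the superscript $h$.

For $i<j$ we have
\[
N[t_i]\subseteq N[t_j]\quad\text{and}\quad N[q_i]\subseteq N[q_j]\subseteq N[x].
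\]
By Lemma \ref{lem-obs}(2), $Z$ has at most one vertex in $T$ and at most one vertex in $Q$.

Assume $Z$ has an edge inside $P\cup U$. This edge is $p_jv$, where $v\in\{p_i,u_i\}$ and $j<i$. We compare the neighbourhoods of $v$ and $p_j$.
\begin{itemize}
\item If $v=p_i$, then its neighbours outside $P\cup Q$ are the vertices $u_l$ with $l>i$, the vertices $t_l$ with $l\ge i+2$, and the vertices $p^{h\pm1}_l$ with $l\le k-i$. All of them are adjacent to $p_j$.
\item If $v=u_i$, then its neighbours outside $P\cup Q$ are the vertices $t_l$ with $l\ge i+1$. As $i+1\ge j+2$, all of them are adjacent to $p_j$.
\item In both cases, the neighbours of $v$ in $Q$ are $x$ and the vertices $q_l$ with $l>i$. They are adjacent to $p_j$ if $j\ge2$.
\end{itemize}
Moreover, $P\subseteq N[p_j]$. By Lemma \ref{lem-obs}(2), $N_Z(v)\not\subseteq N_Z[p_j]$. Therefore $j=1$, and $Z$ contains a vertex $y\in Q$. Since $y$ is the only vertex of $Z$ in $Q$,
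\[
N_Z(y)\subseteq (P\cup U)-\{p_1\}\subseteq N(p_1).
\]
As $p_1\in V(Z)$, this contradicts Lemma \ref{lem-obs}(2).
\end{proof}

\section{Linking the chains}\label{sec-link}

\begin{definition}\label{def-G}
Let $F_0,F_1,\ldots,F_d$ be disjoint copies of $F$, each with its colouring $\phi$ and its labels $\lambda$. For each $a\in\{0,1,\ldots,d\}$, there are exactly $2d=k$ banks outside $F_a$. Name them $W_{a,1},\ldots,W_{a,k}$ in any order. The graph $G_d$ is obtained from the union of the copies by adding the following edges:
\begin{enumerate}
\item[(G1)] any two terminals in different copies are adjacent;
\item[(G2)] an inner vertex $v$ of $F_a$ with $\phi(v)=c$ is adjacent to all vertices of cell $\lambda(v)$ of $W_{a,c}$, and to all vertices of $W_{a,c'}$ for every $c'\ne c$.
\end{enumerate}
\end{definition}

The graph $G_d$ has $10(5d+1)(d+1)$ vertices. Any two distinct banks of $G_d$ are complete to each other, and inner vertices in different copies are non-adjacent.

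Let $r_d=k(d+1)=2d(d+1)$. Giving each vertex $v$ of $F_a$ the colour $(a,\phi(v))$ yields an $r_d$-colouring of $G_d$. On the other hand, choosing one cell from each of the $2(d+1)$ banks yields an $r_d$-clique. So
\[
\chi(G_d)=\omega(G_d)=r_d.
\]

\begin{lem}\label{lem-cliques}
Assume $a\in\{0,1,\ldots,d\}$.
\begin{enumerate}
\item[(1)] Every $k$-clique of $F_a$ can be extended to a maximum clique of $G_d$ by adding one cell from each bank outside $F_a$.
\item[(2)] Every maximum clique $K$ of $G_d$ meets $F_a$ in a $k$-clique. If $K$ contains an inner vertex $v$ of $F_a$ with $\phi(v)=c$, then $K\cap W_{a,c}$ is cell $\lambda(v)$ of $W_{a,c}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The given clique has exactly one vertex $v_c$ of each colour $c\in[k]$. If $v_c$ is an inner vertex, add cell $\lambda(v_c)$ of $W_{a,c}$. Otherwise add any cell of $W_{a,c}$. By (G1) and (G2), the result is a clique, and its size is $k+kd=r_d$.

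(2) A clique has at most $k$ vertices in each copy, so $K$ has exactly $k$ vertices in each copy. If $K$ contains an inner vertex $v$ of $F_a$, then it contains no inner vertex of another copy. By Lemma \ref{lem-types}, $K$ meets each bank outside $F_a$ in exactly one whole cell. By (G2), the cell in $W_{a,c}$ is cell $\lambda(v)$.
\end{proof}

\begin{lem}\label{lem-distance}
If $K,K'$ are distinct maximum cliques of $G_d$, then $|K-K'|\ge d$.
\end{lem}
\begin{proof}
Assume to the contrary that $|K-K'|<d$. Choose $a$ so that $K\cap V(F_a)\ne K'\cap V(F_a)$. By Lemma \ref{lem-cliques}(2), both intersections are $k$-cliques. By Lemma \ref{lem-separate}, there are inner vertices $v\in K$ and $v'\in K'$ of $F_a$ with the same colour $c$ and with different labels. By Lemma \ref{lem-cliques}(2) again, $K\cap W_{a,c}$ and $K'\cap W_{a,c}$ are different cells. So $K-K'$ contains a cell, which has $d$ vertices, a contradiction.
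\end{proof}

\begin{lem}\label{lem-unique}
The graph $G_d$ is uniquely colourable.
\end{lem}
\begin{proof}
Assume $\psi$ is an $r_d$-colouring of $G_d$. Every choice of one cell from each bank gives an $r_d$-clique, which receives all the colours. By changing the chosen cell in one bank $W$, we see that all cells of $W$ receive the same set $C(W)$ of $d$ colours. Moreover, the sets $C(W)$ partition the set of colours.

Let $C_a$ be the union of the sets $C(W)$ over the two banks $W$ of $F_a$. Then $|C_a|=k$. By Lemma \ref{lem-cliques}(1), a $k$-clique of $F_a$ uses no colour of a bank outside $F_a$, so it is coloured from $C_a$. By Lemma \ref{lem-chain-unique}, every vertex of $F_a$ lies in such a clique. Hence $\psi$ restricts to a $k$-colouring of $F_a$ with colour set $C_a$. By Lemma \ref{lem-chain-unique}, its colour classes are those of $\phi$. As $C_0,\ldots,C_d$ are pairwise disjoint, this determines the colour classes of $\psi$.
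\end{proof}

\section{The linked graph is perfect}\label{sec-perfect}

\begin{lem}\label{lem-perfect}
The graph $G_d$ is perfect.
\end{lem}
\begin{proof}
Assume this is not true. By Theorem \ref{thm-spgt}, $G_d$ has an obstruction $Z$.

Each edge added in Definition \ref{def-G} treats the vertices of a cell alike: a vertex outside $F_a$ is complete or anticomplete to each cell of $F_a$. So the inclusions $N[t^h_i]\subseteq N[t^h_j]$ for $i<j$ still hold in $G_d$. By Lemma \ref{lem-obs}(2), $Z$ has at most one vertex in each cell. In particular, $V(Z)\cap W$ is independent for every bank $W$. We consider two cases.

\bigskip
\noindent
{\bf Case 1} Some copy $F_a$ contains all the inner vertices of $Z$.

By Lemma \ref{lem-chain-perfect}, $Z$ is not contained in $F_a$. So $Z$ meets a bank $W_{a,c}$. Let $B_1=V(Z)\cap W_{a,c}$, let $S$ be the set of inner vertices $v$ of $Z$ with $\phi(v)=c$, and let $B_2=V(Z)-B_1-S$. Each vertex of $B_2$ is either a terminal of another bank, or an inner vertex of $F_a$ of colour different from $c$. Hence $B_1$ is complete to $B_2$.

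Both $B_1$ and $S$ are independent. As $Z$ is not bipartite, $B_2\ne\emptyset$. Thus $\overline{Z}-S$ is disconnected. As $\overline{Z}$ is $2$-connected, $|S|\ge2$. Split $S$ into two non-empty sets $A_1,A_2$. Then $A_1,A_2,B_1,B_2$ contradict Lemma \ref{lem-obs}(3).

\bigskip
\noindent
{\bf Case 2} $Z$ contains inner vertices of at least two copies.

The inner vertices of $Z$ split into two non-empty sets that are anticomplete to each other. As $Z$ is connected, it contains a terminal. If $Z$ met two banks, then its terminals would split into two non-empty sets that are complete to each other, contrary to Lemma \ref{lem-obs}(3). So $Z$ meets exactly one bank $W$. Let $F_a$ be the copy containing $W$.

Assume $b\ne a$, and the set $D$ of inner vertices of $F_b$ in $Z$ is non-empty. Let $c$ be the colour with $W=W_{b,c}$. We claim that $D$ consists of a single vertex, which is complete to $W$.

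If all vertices of $D$ have colour $c$, then $D$ is independent. By (G2), the neighbours in $Z$ of a vertex of $D$ then lie in one cell of $W$. So this vertex has degree at most $1$ in $Z$, contrary to Lemma \ref{lem-obs}(1). Hence $D$ has a vertex $z$ of colour different from $c$, and $z$ is complete to $W$. If $D\ne\{z\}$, let
\[
A_1=D-\{z\},\qquad A_2=V(Z)-D-W,\qquad B_1=\{z\},\qquad B_2=V(Z)\cap W.
\]
The set $A_2$ consists of the inner vertices of $Z$ outside $F_b$. It is non-empty by the assumption of Case 2, and it is anticomplete to $A_1$. This contradicts Lemma \ref{lem-obs}(3), and proves the claim.

It follows that the vertices of $Z$ outside $F_a$ form an independent set, and the neighbourhood in $Z$ of each of them is $V(Z)\cap W$. Hence $Z$ is isomorphic to an induced subgraph of a graph $F^+$ as in Lemma \ref{lem-chain-perfect}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
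The graph $G_d$ is not complete and has clique number $r_d=2d(d+1)$. By Lemmas \ref{lem-distance}, \ref{lem-unique} and \ref{lem-perfect}, it proves the theorem for $r=r_d$.

For $r>r_d$, add to $G_d$ a clique of $r-r_d$ new vertices that is complete to $V(G_d)$. The resulting graph is perfect and has clique number $r$. Each new vertex lies in every maximum clique, and forms a colour class by itself in every colouring. So the graph is uniquely colourable, and the differences between its maximum cliques are those of $G_d$.
\end{proof}

\section{Sequential colouring and indicated colouring}\label{sec-cons}

We recall the definition of Tucker \cite{Tucker}, in the form given in \cite{DS}.

\begin{definition}\label{def-seq}
Assume $G$ is uniquely colourable and $\chi(G)=r$. We say $G$ is \emph{sequentially colourable} if, after some $r$-clique is given $r$ distinct colours, the colouring can be completed by the following rules.
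\begin{enumerate}
\item[(R1)] If the coloured neighbours of a vertex use exactly $r-1$ colours, then the vertex receives the remaining colour.
\item[(R2)] If two non-adjacent vertices are complete to the same $(r-1)$-clique and one of them is coloured, then the other receives the same colour.
\item[(R3)] If all vertices of a colour class have been coloured, then this class may be deleted and $r$ decreased by one.
\end{enumerate}
\end{definition}

Tucker's conjecture states that every uniquely colourable perfect graph is sequentially colourable.

\begin{cor}
For every $d\ge2$, the uniquely colourable perfect graph $G_d$ is not sequentially colourable.
\end{cor}
\begin{proof}
Assume exactly the vertices of an $r_d$-clique are coloured. An application of (R1) or (R2) would exhibit a clique-pair, contrary to Lemma \ref{lem-distance}. Rule (R3) does not apply either, since each colour class of $G_d$ has at least ten vertices, one in each set $P^h$ of its copy. So no further vertex can be coloured.
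\end{proof}

The \emph{indicated colouring game} \cite{Grzesik} is played on a graph $G$ with a fixed set of colours. At each step Ann names an uncoloured vertex, and Ben gives it a colour that appears on none of its neighbours. Ann wins if the whole graph becomes coloured, and loses if some vertex has no colour available. The \emph{indicated chromatic number} $\chi_i(G)$ is the least number of colours with which Ann can force a win. For $m=1$, the next proof is Grzesik's link between this game and clique-pairs.

\begin{cor}
For every positive integer $m$, there is a perfect graph $H$ with $\chi(H)=12m$ and $\chi_i(H)\ge13m$.
\end{cor}
\begin{proof}
Let $H$ consist of $m$ disjoint copies of $G_2$ that are pairwise complete to each other. Then $H$ is perfect and $\chi(H)=12m$. No colour can be used in two different copies.

Ben uses the following strategy. Whenever he can, he colours the named vertex so that the partial colouring of its copy does not extend to a colouring of that copy with only $12$ colours. Otherwise he uses any available colour.

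Assume Ann wins against this strategy with fewer than $13m$ colours. Then some copy $J$ ends up with exactly $12$ colours. Let $v$ be the first vertex named in $J$ that has a non-neighbour $w$ among the vertices named earlier in $J$. The vertices named in $J$ before $v$ form a clique $K$, and the colour of $w$ is available for $v$.

We show that a second colour is available for $v$. If $|K|<12$, then the final colouring of $J$ uses a colour that does not appear on $K$. This colour has not yet been used anywhere, so it is available. If $|K|=12$, then $v$ has a second non-neighbour in $K$, because $G_2$ has no clique-pair. The colour of that vertex is available.

Thus Ben can decide whether $v$ and $w$ receive the same colour. As $J$ is uniquely colourable, one of these choices does not extend to a colouring of $J$ with $12$ colours. Ben makes such a choice, a contradiction.
\end{proof}

\begin{thebibliography}{99}

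\bibitem{AIM}
American Institute of Mathematics,
Uniquely colorable perfect graphs, in the problem list \emph{Perfect Graphs},
\url{https://aimath.org/WWN/perfectgraph/articles/html/37a/}.

\bibitem{Bacso97}
G. Bacs\'o,
On a conjecture about uniquely colorable perfect graphs,
\emph{Discrete Math.} 176 (1997), 1--19.

\bibitem{Bacso07}
G. Bacs\'o,
Perfectly orderable graphs and unique colorability,
\emph{Appl. Anal. Discrete Math.} 1 (2007), 415--419.

\bibitem{CRST}
M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas,
The strong perfect graph theorem,
\emph{Ann. of Math.} 164 (2006), 51--229.

\bibitem{Chvatal}
V. Chv\'atal,
Star-cutsets and perfect graphs,
\emph{J. Combin. Theory Ser. B} 39 (1985), 189--199.

\bibitem{DS}
A. Daneshgar and R. Ebrahimi Soorchaei,
On sequential coloring of graphs and its defining sets,
arXiv:0812.4920, 2008.

\bibitem{FS}
J. Fonlupt and A. Seb\H{o},
On the clique-rank and the coloration of perfect graphs,
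in: R. Kannan and W. R. Pulleyblank (eds.), \emph{Integer Programming and Combinatorial Optimization}, University of Waterloo Press, 1990.

\bibitem{Grzesik}
A. Grzesik,
Indicated coloring of graphs,
\emph{Discrete Math.} 312 (2012), 3467--3472.

\bibitem{Padberg}
M. W. Padberg,
Perfect zero-one matrices,
\emph{Math. Programming} 6 (1974), 180--196.

\bibitem{Sakuma}
T. Sakuma,
A counterexample to the bold conjecture,
\emph{J. Graph Theory} 25 (1997), 165--168.

\bibitem{Sebo}
A. Seb\H{o},
On critical edges in minimal imperfect graphs,
\emph{J. Combin. Theory Ser. B} 67 (1996), 62--85.

\bibitem{Tucker}
A. Tucker,
Uniquely colorable perfect graphs,
\emph{Discrete Math.} 44 (1983), 187--194.

\end{thebibliography}

\end{document}
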